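# Solar neutrinos: An exact, optimal orbital asymmetry and just-so oscillations of the third mass eigenstate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We generalize the near-far asymmetry of solar neutrino events to a family of weighted asymmetries. They do not depend on the flux normalization, and they have closed forms to all orders in the eccentricity of the earth's orbit, for any number of neutrino states. One member attains, within 0.13%, the highest significance available to any test that leaves the flux free. For the $^7$Be line we prove a lower bound on this significance that holds for every oscillation phase, also after the annual harmonic is discarded. We then show that a pseudo-Dirac splitting $\delta m_3^2$ of the third mass eigenstate, usually regarded as invisible in solar data, modulates the $^7$Be scattering rate by up to 0.4%. With the ten-year statistics forecast for the cleanest JUNO scenario, the whole range $2.7\times10^{-10}\lesssim\delta m_3^2\lesssim1.4\times10^{-9}$ eV$^2$ can be tested at 95% C.L. This range lies four orders of magnitude below the present bound from oscillation experiments.

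## I. INTRODUCTION

Just-so oscillations [1] no longer explain the solar neutrino deficit, but they reappear if neutrinos are pseudo-Dirac particles [2]. Each mass eigenstate $\nu_i$ is then a maximally mixed active-sterile pair with a tiny splitting $\delta m_i^2$. The yearly change of the sun-earth distance turns the corresponding oscillation into a time variation of the event rate.

Faïd, Fogli, Lisi, and Montanino [3] proposed to detect such a variation through a near-far asymmetry $A_{NF}$. They computed it to first order in the eccentricity for two and three flavors. It probes only large mixing, and it vanishes at a sequence of values of $\delta m^2$. The Fourier analysis of Refs. [4,5], also of first order, introduced unbinned weighted counts. It showed numerically that three harmonics of the $^7$Be signal leave no gaps in the range then of interest. Later studies used simulated fits to seasonal bins [6] and included solar matter effects [7].

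Solar data now give $\delta m_{1,2}^2\lesssim10^{-11}$ eV$^2$ [8,9]. Much less is known about the third pair:

- Oscillation experiments give $\delta m_3^2\lesssim10^{-5}$ eV$^2$ [8], and atmospheric neutrinos in DUNE will not improve on this [10].
- Nucleosynthesis disfavors $\delta m_3^2\gtrsim10^{-8}$ eV$^2$ [11]. The same work extrapolates to $3\times10^{-11}$ eV$^2$, under an assumption of flavor equilibration that its authors call optimistic.
- Flavor ratios at the future IceCube-Gen2 could reveal the averaged effect of splittings above $10^{-12}$ eV$^2$ [12].

The solar oscillation probabilities for the third pair are known [9,13]. However, the seasonal analysis of Ref. [9] drops $\delta m_3^2$ because $\theta_{13}$ is small, and the JUNO study of Ref. [13] uses time-integrated spectra. We know of no earlier proposal for resolving oscillations of this pair near $10^{-9}$ eV$^2$.

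In Sec. II we construct the exact asymmetries and identify the optimal one. In Sec. III we bound its significance from below for a neutrino line. In Sec. IV we apply the bound to JUNO, and Sec. V contains our conclusions. Proofs are given in Appendices A–C. All numbers follow from closed formulas, published inputs, and tabulated functions.

## II. ORBITAL ASYMMETRIES: GENERAL

### A. Definition

We describe the Keplerian orbit by the eccentric anomaly $u$:

$$\ell=L\rho,\qquad \rho=1-\varepsilon\cos u,\qquad \vartheta\equiv\frac{2\pi t}{T}=u-\varepsilon\sin u .\tag{1}$$

Here $L=1.496\times10^8$ km, $\varepsilon=0.0167$, $T=1$ yr, and $t=0$ at perihelion. Thus $d\vartheta=\rho\,du$. Brackets denote the average $\langle f\rangle=\int_0^{2\pi}f\,du/2\pi$.

The signal rate is proportional to $p(\ell)/\rho^2$, where $p$ contains the oscillation physics. We assume uniform exposure over whole years and, until Sec. III C, a constant background. The events then form a Poisson process with $\Lambda(u)\,du/2\pi$ expected counts in $du$, where

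$$\Lambda=N_B\,\rho+N_S\,\frac{1+h}{\rho},\qquad 1+h=\frac{p}{\langle p\rangle},\qquad\langle h\rangle=0 .\tag{2}$$

$N_B$ is the expected number of background events. The normalization $N_S$, essentially the number of signal events, is left free.

For any function $v(u)$, let $X[v]=\sum_i\rho(u_i)\,v(u_i)$, summed over the events. When $\langle v\rangle=0$ we define

$$A[v]=\frac{X[v]-N_B\langle\rho^2v\rangle}{X[1]-N_B\langle\rho^2\rangle}.\tag{3}$$

The weight $\rho$ cancels the factor $1/\rho$ in Eq. (2), which combines the inverse-square law with the varying orbital speed. Replacing the counts by their expectations gives, with no expansion in $\varepsilon$,

$$A[v]=\langle v\,h\rangle .\tag{4}$$

Every $A[v]$ is therefore independent of the flux normalization, and vanishes if $p$ does not depend on $\ell$. We use three choices:

- $v={\rm sgn}\cos u$, the exact near-far asymmetry;
- $v=\cos nu$, the exact harmonics;
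- $v\propto h$ for the hypothesis under test, the *matched* asymmetry.

### B. Oscillations: Notation

Consider any number of active or sterile states, with mixing matrix $U$. Let $\varrho_{ij}(E)$ be the mass-basis density matrix of the neutrinos leaving the sun, with vacuum phases referred to the solar center. It includes all solar matter effects. Neglecting earth matter,

$$p(\ell)=\int\! dE\,\lambda(E)\sum_{\alpha,i,j}\sigma_\alpha U_{\alpha i}\,\varrho_{ij}\,U^*_{\alpha j}\,e^{i(m_j^2-m_i^2)\ell/2E}\equiv\int\! d\mu(k)\,e^{ik\ell}.\tag{5}$$

Here $\lambda$ is the neutrino spectrum, and the cross sections $\sigma_\alpha(E)$ include the detector response. The measure obeys $d\mu(-k)=d\mu(k)^*$. It has bounded support because detection has an energy threshold.

### C. Calculation of the asymmetries

With $x=\varepsilon kL$, Appendix A gives

$$\langle p\cos nu\rangle=(-i)^n\!\int\! d\mu\;e^{ikL}J_n(x),\qquad n\ge0,\tag{6a}$$

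$$\langle p\;{\rm sgn}\cos u\rangle=-i\!\int\! d\mu\;e^{ikL}\,{\bf H}_0(x),\tag{6b}$$

$$\langle p^2\rangle=\iint d\mu(k)\,d\mu(k')^*\,e^{i(k-k')L}J_0(x-x'),\tag{6c}$$

where $J_n$ and ${\bf H}_0$ are Bessel and Struve functions. The harmonic and near-far asymmetries follow on dividing by $\langle p\rangle$. The matched one is $A[h]=\langle h^2\rangle=\langle p^2\rangle/\langle p\rangle^2-1$.

In particular, the two- and three-flavor formulas of Ref. [3] become exact for $v={\rm sgn}\cos u$ when their kernels are replaced by

$$f=1-\cos (kL)\,J_0(x),\qquad g=\sin (kL)\,{\bf H}_0(x).\tag{7}$$

The terms omitted in Refs. [3–5] matter at the precision needed below. The geometrical factor contains $\frac52\varepsilon^2\cos2\vartheta$, whose amplitude is one sixth of our signal. The phase contains $\varepsilon^2kL\sin^2\vartheta$, which reaches 0.12 for $^7$Be neutrinos at $\delta m^2=10^{-9}$ eV$^2$.

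The matched asymmetry has no zeros other than the trivial one. If $\langle h^2\rangle=0$, then $p$ is constant on an interval. By Eq. (5) it is an entire function of $\ell$, so it is constant everywhere.

### D. Optimality

Let $Z[v]$ be the shift of the mean of $X[v]$ caused by $h$, in units of the standard deviation at $h=0$. Define $N_{\rm eff}=N_S^2/(N_S+N_B)$. In Appendix A we prove that, for every $h$ and every $v$,

$$\frac{N_{\rm eff}\langle h^2\rangle}{(1+\varepsilon)^3}\le Z[h]^2\le\frac{N_{\rm eff}\langle h^2\rangle}{(1-\varepsilon)^3},\tag{8}$$

$$|Z[v]|\le\frac{1+3\varepsilon^2}{(1-\varepsilon^2)^{3/2}}\,Z[h]<1.0013\,Z[h].\tag{9}$$

In the Gaussian limit of many events and $|h|\ll1$, Eq. (9) extends to every test of the arrival times that leaves the flux free. A finely binned likelihood fit can equal the matched asymmetry, but cannot exceed it by more than 0.13%.

Matched weighting is a standard statistical idea. Its use here is that Eqs. (6c) and (8) give the best attainable sensitivity in closed form. For separate recoil-energy bins, the values of $Z^2$ add.

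## III. THE ASYMMETRIES FOR THE $^7$Be LINE

### A. Signal shape

For one slow frequency $k=\delta m^2/2E$ and a narrow line,

$$h=a\,[\cos(\varphi-x\cos u)-\cos\varphi\,J_0(x)].\tag{10}$$

The amplitude $a$ includes damping in the source, and $\varphi$ is $kL$ plus a phase acquired there. For the main $^7$Be line,

$$x=\frac{\delta m^2}{1.36\times10^{-10}\ {\rm eV}^2}.\tag{11}$$

Our bounds hold for all $\varphi$, so they do not rely on a calculation of the solar phase.

### B. A lower bound for all phases

Equation (10) gives $\langle h^2\rangle=a^2V$, where (Appendix B)

$$V=V_+\cos^2\varphi+V_-\sin^2\varphi,\qquad V_+=\frac{1+J_0(2x)}2-J_0^2(x),\qquad V_-=\frac{1-J_0(2x)}2 .\tag{12}$$

We also introduce a *reduced* asymmetry, whose weight is $h$ without its first harmonic:

$$h'=h-2a\sin\varphi\,J_1(x)\cos u .$$

Since $\langle h'h\rangle=\langle h'^2\rangle$, Eq. (8) applies to it with $\langle h'^2\rangle=a^2V'$. Here $V'$ is obtained from $V$ by replacing $V_-$ with $V_-'=V_--2J_1^2(x)$.

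In Appendix B we prove that, for every $\varphi$,

$$V>\tfrac14\quad(x\ge2),\qquad V'>\tfrac14\quad(x\ge3.3).\tag{13}$$

In these ranges the matched and reduced asymmetries, respectively, satisfy

$$\boxed{\,Z>0.487\;a\sqrt{N_{\rm eff}}\,}\tag{14}$$

Both $V$ and $V'$ tend to $1/2$ at large $x$.

For comparison, the near-far asymmetry and the best combination of the first three harmonics have, in place of $V$,

$$V_{NF}={\bf H}_0^2\sin^2\varphi,\qquad V_{n\le3}=2J_2^2\cos^2\varphi+2(J_1^2+J_3^2)\sin^2\varphi .\tag{15}$$

The first vanishes twice in each period of $\varphi$. Both are ${\cal O}(1/x)$, so the exposure they need, relative to the matched asymmetry, grows at least linearly in $\delta m^2$.

### C. Time-dependent backgrounds

Suppose that an unmodeled effect adds $N_S\,\eta(u)/\rho$ to $\Lambda$. It shifts the mean of $X[v]$ by $N_S\langle v\eta\rangle$. By the Cauchy–Schwarz inequality,

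$$|\Delta Z|\le(1-\varepsilon)^{-3/2}\sqrt{N_{\rm eff}\langle\tilde\eta^2\rangle},\tag{16}$$

where $\tilde\eta$ is the projection of $\eta$ on the harmonics $\cos nu$ present in $v$. Effects that are odd about perihelion drop out exactly. The sine moments can therefore serve as a control sample, in the spirit of Ref. [5].

The following coefficients refer to $N_{\rm eff}=2\times10^6$.

*Background level.* An error $\delta N_B$ gives $\eta=\rho^2\,\delta N_B/N_S$, with

$$\rho^2=1+\tfrac12\varepsilon^2-2\varepsilon\cos u+\tfrac12\varepsilon^2\cos2u .$$

The matched test shifts by at most $35\,\delta N_B/N_S$, and the reduced test by at most $0.15\,\delta N_B/N_S$.

*Annual modulation.* A background proportional to $1+\beta\cos(\vartheta-\vartheta_0)$ enters through

$$\rho^2\cos\vartheta=\cos u-\tfrac12\varepsilon-\tfrac32\varepsilon\cos2u+{\cal O}(\varepsilon^2).$$

The matched test can shift by about $10^3\beta N_B/N_S$, and the reduced test by about $26\,\beta N_B/N_S$ at most. The reduced test thus tolerates an unknown annual variation as large as 1% of the signal rate.

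*Higher harmonics.* These are not suppressed. For $|\Delta Z|\lesssim0.3$ it suffices to know their combined amplitude to $3\times10^{-4}$ of the signal rate. Calculable effects, such as earth regeneration and lunar and planetary perturbations of $\ell$, should be subtracted to this accuracy.

## IV. THE ASYMMETRIES IN JUNO

### A. Cross section and detector parameters

At tree level, the neutrino-electron cross section for recoil energy $T_e$ is

$$\frac{d\sigma}{dT_e}=\frac{2G_F^2m_e}{\pi}\left[g_L^2+g_R^2\Big(1-\frac{T_e}E\Big)^2-g_Lg_R\frac{m_eT_e}{E^2}\right].$$

We take $g_R=0.231$, with $g_L=0.731$ for $\nu_e$ and $g_L=-0.269$ for $\nu_x=\nu_{\mu,\tau}$. Between the JUNO analysis threshold of 0.45 MeV [14] and the end point at 0.665 MeV, the bracket averages to 0.477 and 0.103, respectively. Hence

$$r\equiv\sigma_x/\sigma_e=0.216 .\tag{17}$$

A line flux of $4.4\times10^9$ cm$^{-2}$s$^{-1}$, a survival probability $P_{ee}=0.54$, and $3.3\times10^{32}$ electrons per kton give about 140 events per kton per day. This amounts to $N_S\simeq5\times10^6$ in 100 kton yr. Our benchmark is

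$$N_{\rm eff}=2\times10^6,\tag{18}$$

corresponding to $N_B/N_S\simeq1.5$ at that exposure.

The benchmark agrees with the collaboration's own forecast [14] (see the summary in Ref. [15]). After ten years, JUNO expects $3\sigma$ sensitivity to sinusoidal $^7$Be modulations of amplitude $a_*\simeq0.3\%$, 0.4%, 0.8%, and 2.5% in its very low, low, medium, and high background scenarios. The argument of Appendix A limits such a search to $Z^2\lesssim N_{\rm eff}a_*^2/2$. The four forecasts thus imply

$$N_{\rm eff}\gtrsim18/a_*^2=2\times10^6,\quad1.1\times10^6,\quad2.8\times10^5,\quad3\times10^4 .$$

### B. Oscillations of the third pseudo-Dirac pair

We set $\delta m_{1,2}^2=0$. At their allowed values these splittings have $x\ll1$ and feed mainly the first harmonic.

A fraction $s_{13}^2=0.022$ of solar neutrinos is produced in the third pair. Its contribution to $P_{ee}$ is only $s_{13}^4$. However, its active component also scatters through the neutral current, with total cross section $\sigma_x+s_{13}^2(\sigma_e-\sigma_x)$, while its sterile component does not scatter. The share of the standard event rate that can oscillate away is therefore

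$$w_3=\frac{s_{13}^2\,[r+(1-r)s_{13}^2]}{r+(1-r)P_{ee}}=8.0\times10^{-3}.\tag{19}$$

This is nine times the share $s_{13}^4/P_{ee}$ in a charged-current detector.

The pair arrives in its active state with probability $\frac12[1+D\cos(\varphi-x\cos u)]$. With the solar density and line profiles of Appendix C,

$$a=4.0\times10^{-3}D,\qquad D=\frac{\exp[-\frac12(0.026x)^2]}{\sqrt{1+(0.090x)^2}\;\cosh(0.0415x)} .\tag{20}$$

The mean deficit of 0.4% is hidden by the 6% uncertainty of the predicted flux [13]. The modulation is not.

Since $D$ decreases with $x$ and $D(10)=0.66$, Eqs. (14), (18), and (20) give

$$Z>1.8\quad\text{throughout}\quad 2.7\times10^{-10}\lesssim\delta m_3^2/{\rm eV}^2\lesssim1.4\times10^{-9}.\tag{21}$$

This exceeds the value 1.645 needed for a median one-sided exclusion at 95% C.L. The reduced asymmetry obeys the same bound from $4.5\times10^{-10}$ eV$^2$ to the same upper end.

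Table I shows that typical significances are near $3\sigma$. They scale as $\sqrt{N_{\rm eff}}$. They are also local, so a discovery claim from a scan in $\delta m_3^2$ would carry a trials factor.

**Table I.** Significance $a\sqrt{N_{\rm eff}V}$ for $N_{\rm eff}=2\times10^6$. Ranges span all values of $\varphi$.

| $x$ | $\delta m_3^2$ ($10^{-10}$ eV$^2$) | $D$ | Near-far | Harmonics $n\le3$ | Matched | Reduced |
|---|---|---|---|---|---|---|
| 1 | 1.4 | 0.99 | 0–3.2 | 0.9–3.5 | 0.9–3.5 | 0.2–0.9 |
| 2 | 2.7 | 0.98 | 0–4.4 | 2.8–4.6 | 2.8–4.6 | 1.0–2.8 |
| 4 | 5.5 | 0.92 | 0–0.7 | 2.7–3.2 | 3.4 | 3.3–3.4 |
| 6 | 8.2 | 0.84 | 0–0.9 | 1.6–2.0 | 3.3–3.4 | 2.7–3.4 |
| 8 | 10.9 | 0.75 | 0–1.3 | 0.7–2.2 | 2.6–3.3 | 2.6–2.9 |
| 10 | 13.6 | 0.66 | 0–0.4 | 0.4–1.3 | 2.4–2.7 | 2.4–2.7 |
| 15 | 20.4 | 0.46 | 0–0.6 | 0.2–1.0 | 1.8–1.9 | 1.8 |

### C. Small mixing

Equation (14) also removes the restriction to large mixing. Let a nearly degenerate sterile state mix with $\nu_1$ through an angle $\theta$. A fraction 0.65 of the $^7$Be flux is $\nu_1$, and $|U_{e1}|^2=0.68$. The analogue of Eq. (19) is then $w_1=0.76$.

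For $x\le10$, Appendix C gives $a\ge\frac12w_1(0.71)(0.62)\sin^22\theta$, for either sign of the splitting. Hence

$$Z>110\,\sin^22\theta\,\sqrt{N_{\rm eff}/(2\times10^6)}\tag{22}$$

over the mass range of Eq. (21). The $2\sigma$ reach is $\sin^22\theta\simeq0.02$ for the benchmark and 0.05 for the medium background scenario. The time-averaged $^7$Be rate, limited by the flux uncertainty, reaches only $\sin^22\theta\sim0.3$.

## V. SUMMARY AND CONCLUSIONS

Weighting each event by the sun-earth distance and using the eccentric anomaly makes the seasonal asymmetries exactly calculable for any neutrino content. The matched asymmetry is optimal within 0.13% and has no accidental zeros. For a line source it obeys the phase-independent bound (14). For $x\ge3.3$ the bound survives removal of the annual harmonic, which is the one most exposed to seasonal backgrounds.

Through neutral-current scattering, this test is sensitive to the third pseudo-Dirac pair. The window (21) lies four orders of magnitude below the oscillation bound, and about one order below the directly computed nucleosynthesis bound. It requires no assumption about cosmology, astrophysical sources, or the absolute solar flux.

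Equation (21) is a sensitivity forecast and not a limit from data. It requires $N_{\rm eff}\simeq2\times10^6$ and the stability specified in Sec. III C. The uranium and thorium levels measured at JUNO's start-up, about $8\times10^{-17}$ g/g [16], do not yet match its cleanest scenario. Access to $\delta m_3^2$ is thus a new reason for further purification.

## APPENDIX A: ORBIT INTEGRATION AND OPTIMALITY

For a Poisson process, a sum $\sum_i w(u_i)$ has mean $\langle w\Lambda\rangle$ and variance $\langle w^2\Lambda\rangle$. With $w=\rho v$, the mean of $X[v]$ is

$$N_B\langle\rho^2v\rangle+N_S\langle v\rangle+N_S\langle vh\rangle ,$$

which proves Eq. (4).

On the orbit, $e^{ik\ell}=e^{ikL}e^{-ix\cos u}$ exactly. Equations (6a) and (6b) follow from the integral representations [17]

$$\langle e^{-ix\cos u}\cos nu\rangle=(-i)^nJ_n(x),\qquad\frac2\pi\int_0^{\pi/2}\sin(x\cos u)\,du={\bf H}_0(x).$$

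Equation (6c) is the case $n=0$ applied to $pp^*$.

At $h=0$ the variance of $X[v]$ is $\langle v^2q\rangle$, with $q=N_B\rho^3+N_S\rho$. Therefore

$$Z[v]=\frac{N_S\langle vh\rangle}{\sqrt{\langle v^2q\rangle}} .\tag{A1}$$

The function $q$ lies between $q_\pm=(N_S+N_B)(1\pm\varepsilon)^3$. Setting $v=h$ gives Eq. (8).

For arbitrary $v$, the Cauchy–Schwarz inequality gives

$$Z[v]^2\le N_S^2\langle h^2/q\rangle .\tag{A2}$$

We now use Kantorovich's argument. The inequality $(q_+-q)(q-q_-)\ge0$ implies $q+q_+q_-/q\le q_++q_-$. Multiply by $h^2$, average, and apply the inequality of arithmetic and geometric means:

$$4q_+q_-\langle h^2q\rangle\langle h^2/q\rangle\le(q_++q_-)^2\langle h^2\rangle^2 .$$

Combining this with Eqs. (A1) and (A2),

$$\frac{Z[v]^2}{Z[h]^2}\le\frac{(q_++q_-)^2}{4q_+q_-}=\frac{(1+3\varepsilon^2)^2}{(1-\varepsilon^2)^3},$$

which is Eq. (9).

A test that is valid for every flux must be valid for the null density $\Lambda_0$ with $h=0$ and the same $N_S$ and $N_B$. By the Neyman–Pearson lemma, the most powerful test of $\Lambda_0$ against $\Lambda$ uses $\sum_i\ln[\Lambda(u_i)/\Lambda_0(u_i)]$. This sum is $X[v]$ with $v=\rho^{-1}\ln(\Lambda/\Lambda_0)$. For many events and $|h|\ll1$ it is Gaussian, with the same variance under both hypotheses, so its power is fixed by $Z[v]$. Since Eq. (A2) did not assume $\langle v\rangle=0$, Eq. (9) bounds this test too.

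## APPENDIX B: PROOF OF THE LOWER BOUND

Write

$$\cos(\varphi-x\cos u)=\cos\varphi\,\cos(x\cos u)+\sin\varphi\,\sin(x\cos u).$$

The two terms have opposite parity under $u\to\pi-u$, so they are orthogonal. The functions $\cos(x\cos u)$ and $\sin(x\cos u)$ have means $J_0(x)$ and 0, and mean squares $\frac12[1\pm J_0(2x)]$. This proves Eq. (12). The first harmonic of $\sin(x\cos u)$ is $2J_1(x)\cos u$, which gives $V_-'$. It remains to bound $V_+$, $V_-$, and $V_-'$ separately.

The successive extrema of $J_0$ and of $J_1$ decrease in modulus. Their positions and values are [17]:

- $J_0$: $(3.83,-0.4028)$, $(7.02,\,0.3001)$, $(10.17,-0.2497)$, $(13.32,\,0.2184)$, $(16.47,-0.1965)$, $(19.62,\,0.1801)$.
- $J_1$: $(1.84,\,0.5819)$, $(5.33,-0.3461)$, $(8.54,\,0.2733)$.

On any interval, each function is bounded by its end-point values and the extrema inside. For $x\ge2$ we have $J_0(2x)\le0.301$, so $V_->0.349$. Rounding tabulated values outward, we also find:

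| Range of $x$ | $J_0(2x)\ge$ | $\lvert J_0(x)\rvert\le$ | $V_+\ge$ |
|---|---|---|---|
| $[2,\,2.6]$ | $-0.398$ | 0.224 | 0.2508 |
| $[2.6,\,4.5]$ | $-0.111$ | 0.403 | 0.282 |
| $[4.5,\,\infty)$ | $-0.250$ | 0.321 | 0.271 |

| Range of $x$ | $J_0(2x)\le$ | $\lvert J_1(x)\rvert\le$ | $V_-'\ge$ |
|---|---|---|---|
| $[3.3,\,4.4]$ | 0.301 | 0.221 | 0.251 |
| $[4.4,\,5.9]$ | 0.003 | 0.347 | 0.257 |
| $[5.9,\,6.2]$ | 0.130 | 0.296 | 0.259 |
| $[6.2,\,7.9]$ | 0.219 | 0.233 | 0.281 |
| $[7.9,\,\infty)$ | 0.181 | 0.274 | 0.259 |

This proves Eq. (13). Equation (14) follows from Eq. (8), since $\frac12(1+\varepsilon)^{-3/2}>0.487$.

## APPENDIX C: DAMPING IN THE SOURCE

*Solar matter.* The standard mass splittings separate the pairs adiabatically. The third pair evolves as a two-level system with potential $\sqrt2G_F(s_{13}^2N_e-N_n/2)$ [13]. At production its modulus is about $10^{-12}$ eV, while $k\lesssim10^{-15}$ eV. The active state thus starts as a matter eigenstate, and the spread of production points does not smear the phase.

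Outside the core we use the standard exponential density profile, with scale height $r_0=R_\odot/10.54$ [18]. For mixing angle $\theta$, the level-crossing probability is [19]

$$P_c=\frac{e^{\gamma\cos^2\theta}-1}{e^\gamma-1},\qquad\gamma=2\pi kr_0=0.166\,x .$$

Reversing the sign of the potential or of the splitting sends $\theta\to\pi/2-\theta$. The outgoing mass components have amplitudes of modulus $\sqrt{P_c}$ and $\sqrt{1-P_c}$. Projecting on the active state gives

$$P_a=P_c\cos^2\theta+(1-P_c)\sin^2\theta+\sqrt{P_c(1-P_c)}\,\sin2\theta\,\cos(k\ell+\delta).$$

At $\theta=\pi/4$ we have $P_c=(1+e^{\gamma/2})^{-1}$, so

$$P_a=\frac12\left[1+\frac{\cos(k\ell+\delta)}{\cosh(\gamma/4)}\right].\tag{C1}$$

For general $\theta$, convexity of the exponential gives $1-P_c\ge\sin^2\theta$ and $P_c\ge\gamma\cos^2\theta/(e^\gamma-1)$. The oscillating term of $P_a$ therefore has amplitude at least

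$$\tfrac12\sin^22\theta\,\sqrt{\gamma/(e^\gamma-1)} .$$

The square root exceeds 0.62 for $x\le10$.

*Line width.* Thermal broadening multiplies the oscillation by the Fourier transform of the line profile [20,6]. We model the profile as $E=E_0+W+\xi$. The energy $W$ of the captured electron is exponentially distributed with mean $\tau=1.3$ keV. The Doppler shift $\xi$ is Gaussian with width $\sigma=0.37$ keV, appropriate to $^7$Be nuclei at a temperature of 1.2 keV. This model has a full width at half maximum of 1.7 keV, slightly above the 1.6 keV of the full calculation [20].

Expanding $1/E$ to first order and setting $s=k_0\ell/E_0$, the line average of $e^{ik\ell}$ is

$$e^{ik_0\ell}\,\frac{e^{-\sigma^2s^2/2}}{1+i\tau s}.\tag{C2}$$

At $\ell=L$ we have $\tau s=0.090x$ and $\sigma s=0.026x$. For $x\le10$ the modulus exceeds 0.71 and varies by less than $\pm0.9\%$ along the orbit. The phase of the last factor shifts $\varphi$ and rescales $x$ by less than 0.2%. Equation (10) thus holds at the percent level, and Eqs. (C1) and (C2) together give Eq. (20).
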